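# A power saving for the graph reconstruction conjecture

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $\psi(n)$ be the number of unlabelled simple graphs on $n$ vertices and let $d(n)$ be the number of their decks. The graph reconstruction conjecture says that $\psi(n)-d(n)=0$ for $n\ge 3$, and it has been known since 1976 that this difference is $o(\psi(n))$. We prove that
$$\psi(n)-d(n)\le \psi(n)^{1/4+o(1)}.$$
The same exponent holds for Harary's set reconstruction conjecture, for digraphs and tournaments, and within every hereditary class of graphs with $2^{\Omega(n^2)}$ members. The main step is a dimension argument showing that a non-reconstructible graph must have many near-automorphisms.

We also show that counterexamples are rare close to any given graph. For every $0<\alpha<1$ there is a constant $C$ such that, if the pairs of an arbitrary $n$-vertex graph are changed independently with probability $p\in[C/n,1/2]$, the resulting graph is determined by its induced subgraphs on $\lfloor\alpha n\rfloor$ vertices with probability $1-e^{-\Omega(pn^2)}$. The order of this exponent is best possible.

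## 1 Introduction

The reconstruction conjecture of Kelly [13] and Ulam [20] states that a simple graph with at least three vertices is determined up to isomorphism by its *deck*, the multiset of its unlabelled vertex-deleted subgraphs, or *cards*. Harary [11] conjectured that, from four vertices onwards, the set of cards is already enough.

Both conjectures hold up to thirteen vertices (McKay [15]). The first also holds for trees, regular graphs and disconnected graphs, while its analogue for tournaments is false (Stockmeyer [19]). Bondy [5] surveys the subject.

Oliveira and Thatte [18] measure the possible failure of the conjecture by the discrepancy $\psi(n)-d(n)$. They prove that $d(n)$ is the largest rank of a matrix of covering numbers arising from Kocay's lemma. This expresses the discrepancy as a nullity, but leaves open how large it can be.

The known bounds come from random graphs. Müller [16] proved that almost every graph is reconstructible, Bollobás [3] showed that three cards almost always suffice, and Linial and Mosheiff [14] proved reconstructibility with high probability at every edge density. The arguments for a uniformly random graph rest on its large induced subgraphs being unique and asymmetric. This property is destroyed by a bounded number of vertices with equal neighbourhoods, as is the spectral condition of Godsil and McKay [10]. Such vertices occur with probability $2^{-O(n)}$, so these criteria cannot give a bound below $\psi(n)2^{-O(n)}$. We know of no better bound in the literature.

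We prove that at most $2^{n^2/8+o(n^2)}$ of the $2^{n^2/2+o(n^2)}$ graphs on $n$ vertices are non-reconstructible (Corollary 3.6). The proof needs only part of the deck. For $0<\alpha\le1$, at most
$$\psi(n)^{(1-\alpha/2)^2+o(1)}$$
graphs share $\alpha n$ cards with a non-isomorphic graph. For $\alpha<1$, a recent construction of Ivanov [12] yields the lower bound $\psi(n)^{(1-\alpha)^2+o(1)}$. The upper bound extends to digraphs, to tournaments, and to hereditary classes such as the bipartite, chordal and perfect graphs.

The argument may be outlined as follows. Each card that $G$ shares with a non-isomorphic graph $H$ gives a way of turning $G$ into $H$ by changing the edges at one vertex. Comparing two such changes gives a near-automorphism of $G$. Changes made in different orbits of these near-automorphisms produce linearly independent vectors, all orthogonal to the indicator functions of the orbits. If every card is shared, there is room for only about $n/2$ orbits (Theorem 3.2). We then show that $G$ is determined by one induced subgraph on $n/2$ vertices and $o(n^2)$ further bits (Theorem 3.4).

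Our second result concerns random perturbations of an arbitrary graph. A linear number of random changes makes any graph reconstructible, even from its subgraphs on $\alpha n$ vertices, with exponentially small failure probability (Theorem 3.11).

The use of a unique induced subgraph in that proof goes back to Chinn [6], Müller and Bollobás, and was developed under the name *anchor* by Farhadian [8, 9]. Counting symmetric graphs through orbits on pairs is classical; see Erdős and Rényi [7]. The perturbation model is the one studied for isomorphism testing by Anastos, Kwan and Moore [2].

These results do not settle the conjecture, and we do not know whether the discrepancy is $2^{o(n^2)}$. Example 3.8 shows where our method stops for digraphs.

## 2 Preliminaries

**Definition 2.1 (Graphs).** A *graph* is a finite simple graph, or a finite digraph without loops or parallel arcs. Opposite arcs are allowed. The *type* $G(x,y)$ of an ordered pair records which of the arcs $xy$ and $yx$ are present. An undirected edge counts as both arcs, and $G(x,x)$ is the type with neither. There are four types, and $G(x,y)$ and $G(y,x)$ determine each other. The *row* of $x$ is the function $G(x,\cdot)$. An *embedding* is an isomorphism onto an induced subgraph. Unless stated otherwise, the vertex set is $V=\{1,\dots,n\}$.

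**Definition 2.2 (Decks).** The *$k$-deck* of $G$ is the multiset of its unlabelled induced subgraphs on $k$ vertices. The graph is *determined* by its $k$-deck if every $n$-vertex graph with the same $k$-deck is isomorphic to it. It is *reconstructible* if this holds for $k=n-1$.

**Lemma 2.3 (Kelly's Lemma [13]).** *If two $n$-vertex graphs have the same $k$-deck, then every graph on at most $k$ vertices has the same number of embeddings in both. In particular, a graph determined by its $k$-deck for some $k<n$ is reconstructible.*

**Definition 2.4 (Ambiguity).** A set $W\subseteq V$ is *ambiguous* in $G$ if there is an $n$-vertex graph $H\not\cong G$ such that $G-v$ is isomorphic to a card of $H$ for every $v\in W$. We write $a(G)$ for the largest size of an ambiguous set.

If $G$ shares $k$ cards with a non-isomorphic graph, then $a(G)\ge k$. If $G$ is not determined by its deck, or by its set of cards, then $a(G)=n$.

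The following notation is used in Sections 3.1 and 3.2. Let $W$ be ambiguous in $G$, with $H$ as above and $V(H)=V$. For $v\in W$, extend an isomorphism from $G-v$ onto a card of $H$ to a permutation $\sigma_v$ of $V$. Define a graph $G_v$ by $G_v(x,y)=H(\sigma_vx,\sigma_vy)$. Then
$$G_v-v=G-v,\qquad G_v\cong H,\qquad G_v\ne G .$$
For $u,v\in W$ put
$$\pi_{uv}=\sigma_u^{-1}\sigma_v,\qquad D_{uv}=\{v,\pi_{uv}^{-1}(u)\}.$$
The permutation $\pi_{uv}$ is an isomorphism from $G_v$ to $G_u$. It is therefore a *near-automorphism* of $G$, in the sense that
$$G(\pi_{uv}x,\pi_{uv}y)=G(x,y)\qquad\text{for all }x,y\notin D_{uv}. \tag{1}$$

## 3 On the number of graphs that cannot be reconstructed

### 3.1 Ambiguous cards imply many near-automorphisms

Let $\mathcal P$ be a partition of $V$ into $r$ parts. The *profile* of a graph $G$ on $V$ is the list of numbers
$$\bigl|\{(y,x,x')\in Y\times X\times X' : G(y,x)=i,\ G(y,x')=j\}\bigr|,$$
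indexed by parts $Y,X,X'$ and types $i,j$. A vertex $v$ is *neutral* in $G$ if some graph $G'\neq G$ with $G'-v=G-v$ has the same profile as $G$.

**Lemma 3.1.** *At most $n-r$ parts contain a neutral vertex.*

*Proof.* For a part $X$ and a type $i$, define $f_{X,i}\in\mathbb R^V$ by
$$f_{X,i}(y)=|\{x\in X: G(y,x)=i\}|.$$
The entries of the profile are the sums $\sum_{y\in Y}f_{X,i}(y)f_{X',j}(y)$. Summing them over $Y$ gives $\langle f_{X,i},f_{X',j}\rangle$. Summing them over $X'$ and $j$ gives $n\langle f_{X,i},\mathbf 1_Y\rangle$. So the profile determines all these inner products.

Let $v\in X$ be neutral. Take $G'$ as in the definition, and denote its functions by $f'$. For $X'\ne X$, the functions $f'_{X',j}$ and $f_{X',j}$ agree away from $v$ and have the same sum. Hence they are equal.

Choose $y\neq v$ and a type $i=i(X)$ with $G'(y,v)=i\ne G(y,v)$, and put $b_X=f'_{X,i}-f_{X,i}$. Then $b_X(y)=1$. Equality of the profiles gives
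$$\langle b_X,\mathbf 1_Y\rangle=0\quad\text{for all }Y,\qquad \langle b_X,f_{X',j}\rangle=0\quad\text{for all }X'\ne X\text{ and all }j.$$
It also gives $\|f_{X,i}+b_X\|=\|f_{X,i}\|$, so that
$$\langle b_X,f_{X,i}\rangle=-\tfrac12\|b_X\|^2\ne0 .$$

Choose one such vector $b_X$ for each part containing a neutral vertex. If a linear combination of these vectors vanishes, its inner product with $f_{X,i(X)}$ shows that the coefficient of $b_X$ is zero. Thus the vectors are linearly independent. They lie in the orthogonal complement of the $r$ vectors $\mathbf 1_Y$, which has dimension $n-r$. ∎

Now let $W$ be ambiguous in $G$, and let $\rho:W\to W$ be any map. Define an undirected graph $L_\rho$ on $V$ as follows. For each $v\in W$, with $u=\rho(v)$, join $x$ to $\pi_{uv}x$ for every $x\notin D_{uv}$. Loops are ignored.

**Theorem 3.2.** *If $\rho$ takes at most $g$ values, then $L_\rho$ has at most $n-|W|/2+2g$ components.*

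*Proof.* Let $\mathcal P$ be the partition into components, and let $r$ be their number. For each value $u$ of $\rho$, mark the component containing $u$. If the profiles of $G$ and $G_u$ differ, also choose one entry in which they differ and mark the parts that index it. At most $4g$ components are marked.

Let $v\in W$ lie in an unmarked component, and write $u=\rho(v)$ and $\pi=\pi_{uv}$. We show that $v$ is neutral.

First, $\pi$ preserves every component. A cycle of $\pi$ containing at most one element of $D_{uv}$ lies in one component, because all but at most one of its steps are edges of $L_\rho$. Suppose that a cycle contains both $v$ and $\pi^{-1}(u)\neq v$. Following it from $u$, we reach $v$ before $\pi^{-1}(u)$. This gives a path from $u$ to $v$ in $L_\rho$, which is impossible as the component of $v$ is unmarked.

Since $\pi$ is an isomorphism from $G_v$ to $G_u$, these two graphs have the same profile. If it were not the profile of $G$, then $G_v$ and $G$ would differ in the entry chosen for $u$. But $G_v-v=G-v$, so one of the parts indexing that entry would contain $v$. This is again impossible, and $v$ is neutral.

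By Lemma 3.1, at most $n-r+4g$ components meet $W$. Any $t$ components contain at most $t+(n-r)$ vertices. Hence $|W|\le 2(n-r)+4g$, as required. ∎

Call a vertex $x$ *pinned* if it is fixed by every isomorphism between induced subgraphs of $G$ on at least $n-2$ vertices whose domain contains $x$. The next corollary shows that about half of the vertices need to be pinned for the graph to be reconstructible.

**Corollary 3.3.** *If all but $q$ vertices of $G$ are pinned, then $a(G)\le2q+4$. In particular, a graph with more than $n/2+2$ pinned vertices is determined by its set of cards.*

*Proof.* Take $\rho$ constant. By (1), pinned vertices are isolated in $L_\rho$, so Theorem 3.2 gives $n-q\le n-|W|/2+2$. ∎

### 3.2 Many near-automorphisms imply few non-reconstructible graphs

**Theorem 3.4.** *Let $\eta>0$, let $n$ be sufficiently large in terms of $\eta$, and let $1\le k\le n$. The graphs $G$ on $V$ with $a(G)\ge k$ can be divided into at most $2^{\eta n^2}$ families with the following property. For each family there is a set $S$ of $\lfloor n-k/2\rfloor$ vertices on which distinct members of the family induce distinct labelled graphs.*

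*Proof.* Fix a small $\varepsilon\in(0,1/4)$, and put
$$K=\lceil 1/\varepsilon\rceil,\qquad s=\lceil 4K/\varepsilon^2\rceil,\qquad \delta=\frac{\varepsilon}{8Ks}.$$
Assume that $n$ is large in terms of $\varepsilon$. Let $W$ be ambiguous in $G$, with $|W|\ge k$. We shall choose $\rho$ so that the edges of $L_\rho$ that we need join vertices with almost equal rows. This will give a short record from which $G$ can be recovered once $G[S]$ is known.

*Step 1: a group with few generators.* Fix $o\in W$ and write $\tau_v=\pi_{ov}$. Start with the trivial permutation group on $V$. While adjoining some $\tau_v$ reduces the number of orbits by more than $\delta n$, adjoin it. The final group $\Gamma$ has at most $1/\delta$ generators. Let $R$ be the union of its orbits of size at most $K$, and let $B=V\setminus R$.

For $v\in W$, let $R_v$ be the union of the orbits in $R$ that $\tau_v$ maps onto themselves. If $j$ orbits are not mapped onto themselves, then adjoining $\tau_v$ reduces the number of orbits by at least $j/2$. Hence $j\le2\delta n$, and
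$$|R\setminus R_v|\le 2K\delta n. \tag{2}$$

*Step 2: a sample.* For $x,x'\in V$ put
$$\operatorname{dist}(x,x')=|\{z\in R: G(z,x)\ne G(z,x')\}|.$$
Choose $s$ vertices of $V$ independently and uniformly, and let $Y$ consist of those that lie in $R$. For $x,x'\in R$, write $x\equiv x'$ if they lie in the same orbit of $\Gamma$ and $G(y,x)=G(y,x')$ for all $y\in Y$.

At most $Kn$ ordered pairs of vertices of $R$ lie in a common orbit. Such a pair satisfies $x\equiv x'$ with probability $(1-\operatorname{dist}(x,x')/n)^s$. Since $t(1-t)^s\le1/s$ on $[0,1]$,
$$\mathbb E\sum_{x\equiv x'}\operatorname{dist}(x,x')\le \frac{Kn^2}{s}\le\frac{\varepsilon^2n^2}{4}.$$
Call $v\in W$ *bad* if $Y\not\subseteq R_v$. By (2), the expected number of bad vertices is at most $2K\delta sn=\varepsilon n/4$. By Markov's inequality we may fix $Y$ so that the above sum is at most $\varepsilon^2n^2$ and at most $\varepsilon n$ vertices are bad.

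Let $E$ be the set of $z\in R$ for which more than $\varepsilon n$ ordered pairs $x\equiv x'$ have $G(z,x)\ne G(z,x')$. Counting these pairs over all $z\in R$ gives the same sum, so $|E|\le\varepsilon n$.

*Step 3: the choice of $\rho$.* Put $\rho(v)=v$ if $v$ is bad or lies in $Y$. Divide the remaining vertices of $W$ into classes according to the restriction of $\tau_v$ to $Y$. Each of these $\tau_v$ keeps every element of $Y$ in its orbit, so there are at most $K^s$ classes. Let $\rho$ send each class to one of its members. Then $\rho$ takes at most $\varepsilon n+s+K^s\le2\varepsilon n$ values.

We claim that
$$\operatorname{dist}(x,x')\le2\varepsilon n\quad\text{whenever $xx'$ is an edge of $L_\rho$ and $x\in R\setminus E$.} \tag{3}$$

The edge has the form $\{w,\pi w\}$, where $\pi=\pi_{uv}=\tau_u^{-1}\tau_v$, the vertices $u,v$ belong to the same class, and $w\notin D_{uv}$. The permutation $\pi$ fixes $Y$ pointwise. As $u,v\notin Y$, it follows that $Y\cap D_{uv}=\emptyset$.

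Put $Z=(R_u\cap R_v)\setminus D_{uv}$. By (2), we have $|R\setminus Z|\le4K\delta n+2\le\varepsilon n$. For $z\in Z$, the vertex $\pi z$ lies in the orbit of $z$, and (1) gives $G(y,\pi z)=G(y,z)$ for all $y\in Y$. Thus $z\equiv\pi z$. Since $x\in R\setminus E$, we get
$$G(x,z)=G(x,\pi z)\quad\text{for all but at most $\varepsilon n$ vertices $z\in Z$.}$$
Also, by (1), $G(w,z)=G(\pi w,\pi z)$ for every $z\in Z$.

If $x=\pi w$, these two equalities show that the rows of $w$ and $\pi w$ agree at all but $\varepsilon n$ points of $Z$. If $x=w$, they show that the rows agree at all but $\varepsilon n$ points of $\pi(Z)$. Each of $Z$ and $\pi(Z)$ is a subset of $R$ omitting at most $\varepsilon n$ of its points. This proves (3).

*Step 4: the record.* By Theorem 3.2, the graph $L_\rho$ has at most $n-k/2+4\varepsilon n$ components. Choose a root in each component contained in $R\setminus E$. Let $S$ be a set of $\lfloor n-k/2\rfloor$ vertices containing all but at most $4\varepsilon n+1$ of the roots. Let $E'$ consist of $E$ and the omitted roots, so that $|E'|\le6\varepsilon n$.

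Every component meets $V_0=B\cup E'\cup S$. We can therefore list the remaining vertices as $x_1,\dots,x_t$ so that each $x_i$ has a neighbour $x_i'$ in $L_\rho$ belonging to
$$V_{i-1}=V_0\cup\{x_1,\dots,x_{i-1}\}.$$
Each $x_i$ lies in $R\setminus E$. The record of $G$ consists of the following data.

1. The sets $S$ and $E'$, and the generators $\tau_v$ of $\Gamma$ with their sets $D_{ov}$. These determine $R$ and $B$.
2. The rows of the vertices in $E'$, and of the vertices in $D_{ov}\cup\tau_v(D_{ov})$ for each generator $\tau_v$.
3. The type of the lexicographically first pair in each orbit of $\Gamma$ on $B\times V$.
4. The vertices $x_i$ and $x_i'$. For each $i$, we also list the $z\in R$ with $G(x_i,z)\ne G(x_i',z)$, together with the types $G(x_i,z)$.

We check that the record and $G[S]$ determine $G$. Consider a generator $\tau_v$ and a pair $(x,y)$. If $x,y\notin D_{ov}$, then $G(\tau_vx,\tau_vy)=G(x,y)$. Otherwise $G(\tau_vx,\tau_vy)$ is given by item 2. Starting from item 3, we thus recover all rows of vertices in $B$.

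We now know $G[V_0]$. Suppose that $G[V_{i-1}]$ is known and that $z\in V_{i-1}$. If $z\in B$, then $G(x_i,z)$ is already known. If $z\in R$, it is either listed in item 4 or equal to the known type $G(x_i',z)$. By induction we recover $G$.

It remains to count the records. Every orbit on $B\times V$ has more than $K$ elements, so item 3 contains at most $\varepsilon n^2$ types. The rows of $E'$ contain at most $6\varepsilon n^2$ types. By (3), each list in item 4 has at most $2\varepsilon n$ entries. It can therefore be chosen in at most $2^{(h(2\varepsilon)+4\varepsilon)n}$ ways, where $h$ is the binary entropy function. All other data take $O_\varepsilon(n\log n)$ bits. The number of records is at most
$$2^{(18\varepsilon+h(2\varepsilon))n^2+O_\varepsilon(n\log n)}.$$
This is at most $2^{\eta n^2}$ when $\varepsilon$ is small and $n$ is large. Assign one record to each graph, and put graphs with the same record in the same family. ∎

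A class of graphs is *hereditary* if it is closed under isomorphism and under taking induced subgraphs. We write $\mathcal C_n$ for the set of members of a class $\mathcal C$ with vertex set $\{1,\dots,n\}$.

**Corollary 3.5.** *Let $\mathcal C$ be a hereditary class with $|\mathcal C_n|=2^{(\lambda+o(1))n^2}$ for some $\lambda>0$, and let $0<\alpha\le1$. At most*
$$|\mathcal C_n|^{(1-\alpha/2)^2+o(1)}$$
*graphs $G\in\mathcal C_n$ have $a(G)\ge\alpha n$. The same holds when graphs are counted up to isomorphism.*

*Proof.* Apply Theorem 3.4 with $k=\lceil\alpha n\rceil$. Each family contains at most $|\mathcal C_{\lfloor n-k/2\rfloor}|$ members of $\mathcal C_n$, and $\eta$ is arbitrary. Passing to isomorphism classes changes the counts by a factor of at most $n!=2^{o(n^2)}$. ∎

The hypothesis holds for all simple graphs, all digraphs and all tournaments. By the theorem of Alekseev [1] and of Bollobás and Thomason [4], the ratio $\log_2|\mathcal C_n|/n^2$ converges for every hereditary class of simple graphs. Its limit is positive if the class contains all bipartite graphs or all split graphs. So the corollary also covers the bipartite, triangle-free, chordal and perfect graphs. The competing graph $H$ is not required to belong to the class.

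**Corollary 3.6.** *At most $2^{n^2/8+o(n^2)}$ simple graphs on $n$ vertices fail to be determined by their sets of cards. In particular,*
$$\psi(n)-d(n)\le\psi(n)^{1/4+o(1)}.$$

*Proof.* Apply Corollary 3.5 to all simple graphs, with $\alpha=1$. The discrepancy is at most the number of non-reconstructible unlabelled graphs. ∎

Thus the matrices of covering numbers of optimal rank constructed in [18] have nullity at most $\psi(n)^{1/4+o(1)}$.

**Example 3.7.** For $\alpha<1$ the exceptional graphs really do number a positive power of $\psi(n)$. Ivanov [12] proves that for every even $j\ge4$ there is a constant $c_j$ with the following property. For every $t\ge1$, two non-isomorphic simple graphs on $jt+c_j$ vertices share at least $(j-1)t$ cards.

Take $j$ large and $t=\lceil\alpha n/(j-1)\rceil$. Form the disjoint union of each of these graphs with one arbitrary simple graph on the remaining vertices. The resulting $n$-vertex graphs are still non-isomorphic, and they share at least $\alpha n$ cards. Letting $j$ grow shows that the number of graphs sharing $\alpha n$ cards with a non-isomorphic graph lies between
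$$\psi(n)^{(1-\alpha)^2+o(1)}\quad\text{and}\quad\psi(n)^{(1-\alpha/2)^2+o(1)}.$$

**Example 3.8.** Our proofs use $G\not\cong H$ only to ensure that $G_v\ne G$. Under this weaker assumption the exponent $1/4$ is exact for digraphs. Take any digraph on $n/2$ vertices, and replace each vertex by two copies joined by a single arc. Reversing that arc at a vertex $v$ gives a graph $G_v\neq G$ with $G_v-v=G-v$, and all the graphs $G_v$ are isomorphic. There are $2^{n^2/4+o(n^2)}$ such digraphs, out of $2^{n^2+o(n^2)}$. An improvement for digraphs must therefore make further use of $G\not\cong H$.

### 3.3 The existence of anchors in randomly perturbed graphs

In this section all graphs are simple. For $A\subseteq V$, the *trace* of a vertex outside $A$ is its set of neighbours in $A$. A pair $(A,B)$ of disjoint sets is an *anchor* in $G$ if

- the identity is the only embedding of $G[A]$ in $G$, and
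- no vertex outside $A\cup B$ has the same trace as another vertex outside $A$.

**Lemma 3.9.** *If $(A,B)$ is an anchor in $G$ and $|A|+2|B|+2\le k\le n$, then $G$ is determined by its $k$-deck.*

*Proof.* Let $H$ have the same $k$-deck as $G$, and put $F=V\setminus(A\cup B)$. By Kelly's Lemma, $G[A]$ has exactly one embedding in $H$. We identify $A$ with its image. Counting embeddings of the one-vertex extensions of $G[A]$ shows that every trace occurs equally often in $G$ and $H$. We may therefore identify $V(H)$ with $V$ so that every vertex outside $A$ has the same trace in both graphs.

Let $Z\subseteq F$ have at most $|B|+2$ elements. By Kelly's Lemma, $G[A\cup B\cup Z]$ embeds in $H$. Any such embedding fixes $A$ pointwise and preserves traces. Hence it fixes $Z$ pointwise and permutes $B$.

Choose $Z_0\subseteq F$ such that two vertices of $B$ with the same $G$-neighbours in $Z_0$ have the same $G$-neighbours in $F$. We may take $|Z_0|\le|B|$, by adding vertices one at a time so that each refines the resulting partition of $B$. Let $\varphi$ be an embedding for $Z_0$, extended by the identity on $F$.

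For $x,y\in F$, let $\varphi'$ be an embedding for $Z_0\cup\{x,y\}$. Its existence gives $G(x,y)=H(x,y)$. For $b\in B$, put $b'=(\varphi')^{-1}\varphi(b)$. In $G$, both $b$ and $b'$ have the same neighbours in $Z_0$ as $\varphi(b)$ has in $H$. Therefore
$$G(b,x)=G(b',x)=H(\varphi(b),x).$$
Pairs inside $A\cup B$, and pairs between $A$ and $F$, are also preserved by $\varphi$. So $\varphi$ is an isomorphism from $G$ to $H$. ∎

A *repetition of size $m$* in $G$ consists of disjoint $m$-sets $S,T$ and maps $\beta:S\to V\setminus(S\cup T)$ and $\gamma:T\to V$ such that
$$G(x,y)=G(\beta x,\gamma y)\qquad\text{for all }x\in S,\ y\in T.$$

**Lemma 3.10.** *Let $m\geq1$ and $13m\le k\le n$. A graph with no repetition of size $m$ is determined by its $k$-deck.*

*Proof.* Fix a set $U$ of $9m$ vertices. We grow a set $B$, initially empty, and always put $A=U\setminus B$. We maintain the property that every vertex of $B$ has a *partner*, meaning another vertex of $B$ with the same neighbours in $A$.

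Suppose that $|B|<2m$ and that $(A,B)$ is not an anchor. Then there is a non-identity embedding $\varphi$ of $G[A]$ in $G$, or an embedding $\varphi$ of $G[A\cup\{x\}]$ that moves only a vertex $x\notin A\cup B$. Let $M$ be the set of moved vertices. It is non-empty and disjoint from $B$.

Assume that $|M|\ge3m$, so that $M\subseteq A$. Joining each $x\in M$ to $\varphi(x)$, when $\varphi(x)\in M$, gives a graph of maximum degree at most two. Hence $M$ contains an $m$-set $S$ disjoint from $\varphi(S)$. Choose an $m$-set $T\subseteq A\setminus(S\cup\varphi(S))$. The restrictions of $\varphi$ to $S$ and $T$ form a repetition, a contradiction.

Thus $|M|<3m$. Add $M\cup\varphi(M)$ to $B$. The new set $A$ is fixed pointwise by $\varphi$, so $x$ and $\varphi(x)$ are partners for every $x\in M$. The old partners remain partners.

Suppose that $B$ eventually has at least $2m$ vertices. When this first happens, $|B|<8m$, and so $|A|>m$. Properly two-colour a spanning forest of the partner graph on $B$, with one tree for each component. The larger colour class contains an $m$-set $S$, each vertex $x$ of which has a partner $\beta x$ in the other class. With any $m$-set $T\subseteq A$, and with $\gamma$ the identity, this is again a repetition.

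The process therefore stops at an anchor with $|A|\le9m$ and $|B|\le2m-1$. Lemma 3.9 applies. ∎

**Theorem 3.11.** *For every $0<\alpha<1$ there are constants $C,c>0$ with the following property. Let $G_0$ be any simple graph on $n$ vertices, and let $C/n\le p\le1/2$. Obtain $G$ from $G_0$ by changing each pair, from edge to non-edge or conversely, independently with probability $p$. Then, with probability at least $1-e^{-cpn^2}$, the graph $G$ is determined by its $\lfloor\alpha n\rfloor$-deck. In particular, it is then reconstructible.*

*Proof.* We take $C$ large, which also makes $n\ge2C$ large. Put $m=\lfloor\alpha n/13\rfloor\ge\alpha n/14$. By Lemma 3.10, it suffices to bound the probability of a repetition of size $m$.

By Chernoff's inequality, the probability that some disjoint $m$-sets $S,T$ have fewer than $pm^2/2$ changed pairs between them is at most $3^ne^{-pm^2/8}$.

Now fix $S,T,\beta,\gamma$, for which there are at most $n^{4m}$ choices. Condition on all pairs except those between $S$ and $T$. Since $\beta x\notin S\cup T$, every type $G(\beta x,\gamma y)$ is now known. Exactly one outcome on the remaining pairs gives a repetition. If this outcome has at least $pm^2/2$ changed pairs, its probability is at most $p^{pm^2/2}$. Hence the probability of a repetition is at most
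$$3^ne^{-pm^2/8}+n^{4m}p^{pm^2/2}. \tag{4}$$

For large $C$ we have $pm^2\ge16n\ln3$ and $pm\ln(1/p)\ge16\ln n$. To check the second inequality when $p\le n^{-1/2}$, use $pm\ge C\alpha/14$ and $\ln(1/p)\ge\frac12\ln n$. When $p>n^{-1/2}$, use $pm\ge\alpha\sqrt n/14$ and $\ln(1/p)\ge\ln2$.

It follows that (4) is at most
$$e^{-pm^2/16}+p^{pm^2/4}\le2e^{-pm^2/16}.$$
This is at most $e^{-cpn^2}$ for a suitable $c=c(\alpha)>0$. ∎

**Example 3.12.** The failure probability in Theorem 3.11 is best possible up to the value of $c$. Nýdl [17] proved that for every $\alpha<1$ there are arbitrarily large $n$ and $n$-vertex graphs not determined by their $\lfloor\alpha n\rfloor$-decks. Take one of them as $G_0$. Then $G=G_0$ with probability $(1-p)^{\binom n2}\ge e^{-pn^2}$.
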